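\documentclass{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\cc}{\mathrm{cc}}
\newcommand{\CSYT}{\mathrm{CSYT}}
\newcommand{\Db}{\overline{D}}
\newcommand{\Hb}{\overline{H}}
\newcommand{\la}{\lambda}
\newcommand{\Mot}{\mathrm{Mot}}
\newcommand{\NCNN}{\mathrm{NCNN}}
\newcommand{\nn}{\varnothing}
\newcommand{\RC}{\mathrm{RC}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Tab}{\mathrm{Tab}}
\newcommand{\UD}{\mathrm{UD}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Vh}{\hat{V}}
\newcommand{\vp}{\varphi}
\newcommand{\VP}{\mathrm{VP}}
\newcommand{\wt}{\mathrm{wt}}
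\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{On cylindric tableaux and noncrossing, nonnesting matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huh, Kim, Krattenthaler and Okada proved that cylindric standard
tableaux, with an odd number of rows and odd level, are equinumerous
with matchings of bounded crossing and nesting numbers. They left
open the problem of finding a bijection. We give one for all values
of the parameters. It is the simplest case of a level-preserving
bijection defined for every tensor product of Kirillov-Reshetikhin
crystals of type $A_{2h}^{(1)}$, which for symmetric powers proves
the affine bounded Littlewood identity in its up-down tableau form.
For an even number of rows, where the identities have signs, we also
give a sign-reversing involution. The method is Shimozono's passage
between virtual crystals and type $A$ paths by the combinatorial
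$R$-matrix, with a correction that makes it work in finite rank.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The bijection problem} \label{ss:problem}
Fix $N\ge2$ and put $h=\lfloor N/2\rfloor$. A semistandard tableau
with at most $N$ rows and weight $s=(s_1,\dotsc,s_n)$ is a chain of
partitions $\nn=\la^0\subset\la^1\subset\dotsm\subset\la^n$, each
with at most $N$ parts, in which $\la^j/\la^{j-1}$ is a horizontal
strip of size $s_j$. Let $\Tab_N(s)$ be the set of these tableaux, of
all shapes. The \textbf{level} of a tableau is
\begin{equation} \label{eq:level}
  \max_{1\le j\le n}\,(\la^j_1-\la^{j-1}_N).
\end{equation}
A tableau of level at most $\ell$ is called
\textbf{$(N,\ell)$-cylindric}; it stays semistandard when it is
repeated periodically with a shift of $N$ rows and $\ell$ columns.
Write $\CSYT_n(N,\ell)$ for the set of $(N,\ell)$-cylindric standard
tableaux with $n$ cells. These are the $n$-step walks, starting at a
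vertex, in a simplex of dimension $N-1$ and side $\ell$.

A \textbf{matching} on $\{1,\dotsc,n\}$ is a set of disjoint pairs,
which need not cover every point. Pairs
$\{a_1,b_1\},\dotsc,\{a_k,b_k\}$ form a \textbf{$k$-crossing} if
$a_1<\dotsm<a_k<b_1<\dotsm<b_k$, and a \textbf{$k$-nesting} if
$a_1<\dotsm<a_k<b_k<\dotsm<b_1$. Let $\NCNN_n(k,k')$ be the set of
matchings with no $k$-crossing and no $k'$-nesting.

\begin{theorem} \label{th:HKKO} \cite{HKKO} For all $n,h,w\ge1$,
\begin{equation*}
  |\CSYT_n(2h+1,2w+1)| = |\NCNN_n(h+1,w+1)|.
\end{equation*}
\end{theorem}

Huh, Kim, Krattenthaler and Okada deduced this, and three companion
identities for the other parities of $N$ and $\ell$, from
determinantal formulas called the \textbf{affine bounded Littlewood
identities}. Their proof is algebraic, and they left open the problem
of finding a bijective one. We solve that problem here.

\subsection{Large level and small rank}
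When the level is unbounded, a bijection comes from the
Robinson-Schensted correspondence; see \cite{CDDSY,Kr16}. For three
rows the identity was found by Mortimer and Prellberg \cite{MP15},
and it was proved bijectively by Courtiel, Elvey Price and Marcovici
\cite{CEM21}, who also treat four rows using a different family of
walks. There are cylindric versions of Robinson-Schensted due to
Neyman \cite{Ne14}, Elizalde \cite{El25} and Dobner \cite{Do26}.
These relate cylindric tableaux to one another or to pattern-avoiding
permutations. On the algebraic side, related Hall-Littlewood
identities were conjectured by Warnaar \cite{Wa26} and proved by
character expansions in \cite{FGGK}. We know of no earlier bijection
for Theorem \ref{th:HKKO} with $h$ and $w$ arbitrary.

\subsection{Up-down tableaux}
A \textbf{marked up-down tableau} of weight $s$ is a sequence of
partitions
\begin{equation*}
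 \nn=\beta^0\subset\kappa^1\supset\beta^1\subset\kappa^2\supset
 \dotsm\subset\kappa^n\supset\beta^n=\nn
\end{equation*}
together with marks $\xi_j,\zeta_j\in\{0,1\}$, such that for all $j$:
\begin{enumerate}
\item[(U1)] $\beta^j$ has at most $h$ parts, and $\kappa^j/\beta^{j-1}$
and $\kappa^j/\beta^j$ are horizontal strips.
\item[(U2)] $\zeta_j=0$ unless $N$ is even and
$\kappa^j_{h+1}<\min(\beta^{j-1}_h,\beta^j_h)$.
\item[(U3)] $|\kappa^j/\beta^{j-1}|+|\kappa^j/\beta^j|+\xi_j+\zeta_j=s_j$.
\end{enumerate}
Its \textbf{level} is $\max_j(2\kappa^j_1+\xi_j)$ and its
\textbf{sign} is $(-1)^{\zeta_1+\dotsm+\zeta_n}$. Denote the set of
these objects by $\UD_N(s)$.

\begin{theorem} \label{th:main} Let $s$ be any weight.
\begin{enumerate}
\item For $N$ odd there is an explicit level-preserving bijection
$\eta:\Tab_N(s)\rightarrow\UD_N(s)$.
\item For $N$ even there is an explicit level-preserving involution
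$\iota$ on $\UD_N(s)$, whose fixed points are positive and which
reverses the sign of every other element. There is also an explicit
level-preserving bijection $\eta$ from $\Tab_N(s)$ onto the fixed
points of $\iota$.
\end{enumerate}
\end{theorem}

Thus one map serves for all levels $\ell$ at once. If $N=2h+1$ and
$\ell=2w+1$, the level bound says that $\kappa^j_1\le w$ and leaves
the marks $\xi_j$ free. So $\eta$ proves
\begin{equation} \label{eq:littlewood}
 \sum_T x^T = \prod_{j=1}^n(1+x_j)
 \sum_{(\beta,\kappa)}\ \prod_{j=1}^n
 x_j^{|\kappa^j/\beta^{j-1}|+|\kappa^j/\beta^j|},
\end{equation}
where $T$ runs over the $(N,\ell)$-cylindric tableaux with entries at
most $n$, and $(\beta,\kappa)$ over the sequences satisfying (U1)
with at most $w$ columns. After conjugating all shapes, this is the
up-down tableau form of the affine bounded Littlewood identity of
\cite{HKKO} for odd parameters.

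Let $\Mot_n(h,w)$ be the set of sequences of $n+1$ partitions with at
most $h$ rows and $w$ columns, beginning and ending at $\nn$, in
which each step adds a cell, removes a cell, or is a \textbf{pause}
that changes nothing. Following \cite{Sh05} we call them
\textbf{Motzkin tableaux}. A pause at the shape $\beta$ is
\textbf{wide} if $\beta_1=w$ and \textbf{tall} if $\beta_h>0$. Let
$\chi(A)$ be $1$ if $A$ holds and $0$ otherwise.

\begin{cor} \label{cor:standard} Let $n,h,w\ge1$. There are explicit
bijections
\begin{enumerate}
\item from $\CSYT_n(2h+1,2w+1)$ to $\Mot_n(h,w)$ and to
$\NCNN_n(h+1,w+1)$;
\item from $\CSYT_n(2h+1,2w)$ to the elements of $\Mot_n(h,w)$ with
no wide pause;
\item from $\CSYT_n(2h,2w+1)$ to the elements of $\Mot_n(h,w)$ with
no tall pause.
\end{enumerate}
Moreover, a bijection and a sign-reversing involution prove that
\begin{equation} \label{eq:signed}
 |\CSYT_n(2h,2w)| = \sum_{M\in\Mot_n(h,w)}\
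 \prod_{\text{pauses of $M$}}
 \bigl(\chi(\text{not wide})-\chi(\text{tall})\bigr).
\end{equation}
\end{cor}

This accounts for all four identities of \cite{HKKO} for standard
tableaux. Theorem \ref{th:main} is in turn the one-row case of
Theorem \ref{th:general}, which allows an arbitrary tensor product of
Kirillov-Reshetikhin (KR) crystals of type $A_{N-1}^{(1)}$.

\subsection{Combinatorial proof sketch}
The starting point is Shimozono's work on the $X=M=K$ conjecture
\cite{Sh05}. There a Motzkin tableau is encoded, by the virtual
crystal construction of \cite{OSS03}, as a type $A$ path whose
factors alternate with their duals. The combinatorial $R$-matrix then
moves all the dual factors to one side, and a standard tableau
appears on the other. That argument needs the rank to be large,
whereas the cylindric problem bounds both the rank and the level.

We run the construction backwards. A tableau $c$ is doubled to the
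path $c^\vee\otimes c$, which has weight zero and the same level as
$c$. Shuffling its factors with the $R$-matrix preserves the level,
but the result need not be virtual. The reason is that virtual paths
are fixed by the Dynkin automorphism $\sigma$, while
$c^\vee\otimes c$ is fixed by the duality $\vee$.

On rigged configurations the $R$-matrix is the identity, and the two
symmetries differ only by the involution $\theta$ that complements
all riggings. For $N$ odd, $\sigma$ fixes no classical node. So a
fixed point of $\sigma\theta$ becomes a fixed point of $\sigma$ if we
complement the riggings on just half of the Dynkin diagram. This
correction $F$ does not change the configuration, which determines
the level. The bijection is the composite
\begin{equation*}
 P(B)\xrightarrow{\ c\,\mapsto\,\Phi(c^\vee\otimes c)\ }
 \RC^{\sigma\theta}\xrightarrow{\ F\ }\RC^\sigma
 \xrightarrow{\ \Phi^{-1}\ }\VP(B),
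\end{equation*}
from paths to virtual paths, where $\Phi$ is the rigged configuration
bijection. For $N$ even the middle node gives rise to signs. We
identify them by the coenergy computation of \cite{Sh05}, read modulo
$2$.

\subsection{Outline}
Sections \ref{sec:crystals} and \ref{sec:RC} collect the known facts
about type $A$ crystals and rigged configurations. The maps $\eta$
and $\iota$ are constructed in section \ref{sec:fold}. In section
\ref{sec:rows} they are translated into the language of tableaux,
which proves Theorem \ref{th:main} and Corollary \ref{cor:standard}
and gives a subtraction-free count of cylindric tableaux. Section
\ref{sec:end} lists what the method does not give.

\section{Review of type $A$ crystal graphs} \label{sec:crystals}

Our conventions are those of \cite{Sh05}. The facts in sections
\ref{ss:paths}--\ref{ss:sym} may be found in
\cite{KMN92,OSS03,Sh02,Sh05}.

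\subsection{Tensor products and paths} \label{ss:paths}
The nodes of $A_{N-1}^{(1)}$ are indexed by $\Z/N\Z$. Weights are
vectors in $\Z^N$ modulo $(1,\dotsc,1)$, and their coordinates are
also indexed modulo $N$. If $\wt(b)=\mu$ then
$\vp_i(b)-\ve_i(b)=\mu_i-\mu_{i+1}$. On $b_2\otimes b_1$ the operator
$e_i$ acts on $b_2$ if $\ve_i(b_2)>\vp_i(b_1)$, and on $b_1$
otherwise. Consequently
\begin{equation} \label{eq:eps}
 \ve_i(b_n\otimes\dotsm\otimes b_1)=
 \max_{1\le j\le n}\bigl(\ve_i(b_j)-\mu^{j-1}_i+\mu^{j-1}_{i+1}\bigr),
 \qquad \mu^j=\sum_{k\le j}\wt(b_k).
\end{equation}

For $1\le r<N$ and $s\ge1$ the KR crystal $B^{r,s}$ consists of the
semistandard tableaux of rectangular shape $r\times s$ with entries
at most $N$. We call $s$ its \textbf{width}. It has a unique element
killed by all $e_i$ with $i\ne0$. This is its \textbf{leading
vector}, and it has $\ve_0=s$. Let $\CC$ be the class of tensor
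products of KR crystals. The leading vector of a product is the
product of the leading vectors.

A \textbf{path} in $B\in\CC$ is an element $b$ with $\ve_i(b)=0$ for
all $i\ne0$, and its \textbf{level} is $\ve_0(b)$. Let $P(B)$ be the
set of paths and $P_0(B)$ the set of paths of weight zero.

\subsection{Combinatorial $R$-matrix and coenergy} \label{ss:R}
If two members of $\CC$ have the same KR factors up to order, there
is a unique isomorphism of affine crystals between them. It is
denoted $R$, and it is a composite of isomorphisms that exchange two
adjacent factors.

Let $B_1,B_2\in\CC$ and $R(b_2\otimes b_1)=b_1'\otimes b_2'$. The
\textbf{local coenergy} $\Hb$ on $B_2\otimes B_1$ is determined by
three rules. It vanishes on the leading vector. It is unchanged by
$e_i$ for $i\ne0$. Under $e_0$ it increases by $1$ if $e_0$ acts on
the left factor of both $b_2\otimes b_1$ and $b_1'\otimes b_2'$,
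decreases by $1$ if $e_0$ acts on the right factor of both, and is
unchanged otherwise. The \textbf{coenergy} $\Db$ vanishes on KR
crystals and satisfies
\begin{equation} \label{eq:D}
 \Db(b_2\otimes b_1)=\Hb(b_2\otimes b_1)+\Db(b_1)+\Db(b_2').
\end{equation}

\begin{prop} \label{pp:energy} \cite{OSS03,Sh05}
\begin{enumerate}
\item $\Hb(b_1'\otimes b_2')=\Hb(b_2\otimes b_1)$, and $\Db$ is
invariant under every isomorphism $R$.
\item Compute $R(b_2\otimes b_1)$ by adjacent exchanges, moving each
KR factor of $B_2$ once past each KR factor of $B_1$. Then
$\Hb(b_2\otimes b_1)$ is the sum of the local coenergies of the pairs
exchanged.
\end{enumerate}
\end{prop}

\subsection{Three symmetries} \label{ss:sym}
The \textbf{dual} $B^\vee=\{b^\vee\mid b\in B\}$ is obtained by
reversing all arrows, so that $\ve_i(b^\vee)=\vp_i(b)$ and
$\wt(b^\vee)=-\wt(b)$. We make the identifications
$(B^{r,s})^\vee=B^{N-r,s}$ and
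$(b_2\otimes b_1)^\vee=b_1^\vee\otimes b_2^\vee$.

The Dynkin automorphism $i\mapsto-i$ gives bijections
$\sigma:B^{r,s}\rightarrow B^{N-r,s}$ with $\sigma e_i=e_{-i}\sigma$
and $\sigma^2=1$. On tensor products $\sigma$ acts factor by factor
and keeps the order. Since it fixes the node $0$ and respects leading
vectors, it preserves $\Hb$ and $\Db$.

The map $b\mapsto b^*=\sigma(b^\vee)$ is the Lusztig involution. It
applies Sch\"utzenberger's involution to each factor and reverses the
order of the factors. All three symmetries commute with $R$ and send
paths of weight zero to paths of weight zero.

\subsection{Rows and their duals}
Identify $B^s=B^{1,s}$ with the set of $x\in\Z_{\ge0}^N$ with sum
$s$, where $x_i$ counts the letters $i$. Then $\ve_i(x)=x_{i+1}$ and
$\vp_i(x)=x_i$, and $e_i$ moves a unit from position $i+1$ to
position $i$. With $x^\rev_i=x_{N+1-i}$ one has
$\sigma(x)=(x^\rev)^\vee$ and $\sigma(x^\vee)=x^\rev$.

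For $x,y\in B^s$, give both $y^\vee\otimes x$ and $x\otimes y^\vee$
the \textbf{coordinates} $(v,z)$, where $v=x-y$ and
$z_i=\min(x_i,y_i)$. Put $v_i^\pm=\max(\pm v_i,0)$, so that $x=z+v^+$
and $y=z+v^-$. The following rule is known in several forms
\cite{KOY05,Sh05}; the proof is short.

\begin{prop} \label{pp:rows} Let $y^\vee\otimes x$ have coordinates
$(v,z)$. Then
\begin{equation} \label{eq:epsrow}
 \ve_i(y^\vee\otimes x)=z_{i+1}+v_{i+1}^++v_i^-,
\end{equation}
$R(y^\vee\otimes x)$ has coordinates $(v,(z_2,\dotsc,z_N,z_1))$, and
$\Hb(y^\vee\otimes x)=z_1$.
\end{prop}
\begin{proof} By \eqref{eq:eps},
$\ve_i(y^\vee\otimes x)=x_{i+1}+v_i^-$, which is \eqref{eq:epsrow}.
Likewise an element $x'\otimes y'^\vee$ with coordinates $(v,z')$ has
$\ve_i=y'_i+v_{i+1}^+=z'_i+v_{i+1}^++v_i^-$. Since $R$ preserves the
weight and every $\ve_i$, it preserves $v$ and gives $z'_i=z_{i+1}$.

On $y^\vee\otimes x$ the operator $e_i$ acts on the right factor if
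$v_i\ge0$ and on the left otherwise. In both cases the only entry of
$z$ that can change is $z_{i+1}$. So $z_1$ is unchanged by $e_i$ for
$i\ne0$. On the image under $R$, the operator $e_0$ acts on the left
exactly when $v_1>0$. If $v_N\ge0$ then $e_0$ lowers $x_1$, and this
lowers $z_1$ exactly when $v_1\le0$. If $v_N<0$ then $e_0$ raises
$y_1$, and this raises $z_1$ exactly when $v_1>0$. Finally $z_1=0$ on
the leading vector. Hence $z_1$ obeys the three rules for $\Hb$.
\end{proof}

\section{Rigged configurations} \label{sec:RC}

\subsection{Definitions}
Let $B\in\CC$ have $L_k^{(a)}$ factors equal to $B^{a,k}$. A
\textbf{configuration} is a sequence of partitions
$\nu=(\nu^{(1)},\dotsc,\nu^{(N-1)})$; put $\nu^{(0)}=\nu^{(N)}=\nn$.
A part of $\nu^{(a)}$ is a \textbf{string} of \textbf{color} $a$, and
$m_i^{(a)}$ is the number of strings of color $a$ and length $i$.
With $Q_i(\mu)=\sum_k\min(i,\mu_k)$, the \textbf{vacancy numbers} are
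\begin{equation} \label{eq:p}
 p_i^{(a)}=\sum_k\min(i,k)L_k^{(a)}
 +Q_i(\nu^{(a-1)})-2Q_i(\nu^{(a)})+Q_i(\nu^{(a+1)}).
\end{equation}
We consider configurations for which all $p_i^{(a)}\ge0$ and
$p_i^{(a)}=0$ for large $i$. The second condition says that the
weight is zero. A \textbf{rigged configuration} $(\nu,J)$ assigns to
each string of color $a$ and length $i$ a \textbf{rigging}
$\rho\in\{0,\dotsc,p_i^{(a)}\}$; strings of equal color and length
are unordered. The \textbf{corigging} of the string is
$p_i^{(a)}-\rho$. Let $\RC(L)$ be the set of rigged configurations.

Let $\theta$ replace every rigging by its corigging, and let $\sigma$
exchange the colors $a$ and $N-a$ in both $(\nu,J)$ and $L$. Writing
$c_k^{(a)}$ for the length of the $k$-th column of $\nu^{(a)}$, put
\begin{equation} \label{eq:cc}
 \cc(\nu)=\sum_{a=1}^{N-1}\sum_{k\ge1}
 c_k^{(a)}\bigl(c_k^{(a)}-c_k^{(a+1)}\bigr).
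\end{equation}

\subsection{The bijection $\Phi$}
We quote the weight zero case of several published theorems.

\begin{theorem} \label{th:Phi} For every $B\in\CC$ there is an
explicit bijection $\Phi:P_0(B)\rightarrow\RC(L)$ \cite{KR88,KSS02}.
If $\Phi(b)=(\nu,J)$, then:
\begin{enumerate}
\item $\Phi(R(b))=\Phi(b)$ for every reordering $R$ of the factors
\cite{KSS02}.
\item $\Phi(b^*)=\theta\Phi(b)$ \cite{KSS02}.
\item $\Phi(\sigma b)=\sigma\Phi(b)$ \cite[\S5]{OSS03}.
\item $\Db(b)$ equals $\cc(\nu)$ plus the sum of all coriggings
\cite{KSS02,Sh02}.
\item Let $\ell$ be at least the width of every factor of $B$. Then
$\ve_0(b)\le\ell$ if and only if every string has length at most
$\ell$ \cite{SS01}.
\end{enumerate}
\end{theorem}

For general weights, level restriction in \cite{SS01} also constrains
the riggings. That constraint is empty in weight zero.

\begin{lemma} \label{lem:level} The level of $b\in P_0(B)$ depends
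only on $L$ and on the configuration $\nu$ of $\Phi(b)$.
\end{lemma}
\begin{proof} The rightmost factor of a path is a leading vector, and
$R$ can bring any factor to that position. By \eqref{eq:eps},
$\ve_0(b)$ is therefore at least the width of every factor. By
Theorem \ref{th:Phi}(5) it is the largest of these widths and of the
lengths of the strings.
\end{proof}

For Theorem \ref{th:main} only rows and dual rows occur, and then
$\Phi^{-1}$ is computed as follows. Call a string \textbf{singular}
if its corigging is zero. Suppose the leftmost factor is $B^s$, and
put $i_0=s$. For $a=1,2,\dotsc$ choose a shortest singular string of
color $a$ with length $i_a\ge i_{a-1}$. Stop at the first $a\le N$
for which there is none, and record the letter $a$. Shorten the
chosen strings by one, replace $B^s$ by $B^{s-1}$, and make the
shortened strings singular, leaving the other riggings alone. After
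$s$ rounds the recorded letters form the leftmost factor of the path,
and one continues with the next factor. For a dual row, use the
colors in the order $N-1,N-2,\dotsc$ and record $(N+1-a)^\vee$ in
place of $a$.

\begin{example} \label{ex:run} Let $N=3$ and
$c=2\otimes1\otimes1\otimes1\in(B^1)^{\otimes4}$. Write $i_\rho$ for
a string of length $i$ with rigging $\rho$, and separate the colors
by a bar. Then
\begin{equation*}
 \Phi(1^\vee\otimes1^\vee\otimes1^\vee\otimes2^\vee\otimes
 2\otimes1\otimes1\otimes1)=(3_0,1_2\mid3_0,1_0).
\end{equation*}
In both colors $p_1=2$ and $p_3=0$. The level is $3$.
\end{example}

\section{The folding map} \label{sec:fold}

\subsection{Virtual paths}
Fix $B=B_n\otimes\dotsm\otimes B_1$ with $B_j=B^{r_j,s_j}$. Put
\begin{equation*}
 \Vh_j=B_j^\vee\otimes B_j,\qquad
 V_j=\{b\in\Vh_j\mid R(b)=\sigma(b)\},\qquad
 \Vh=\Vh_n\otimes\dotsm\otimes\Vh_1.
\end{equation*}
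A \textbf{virtual path} is an element
$b=b_n\otimes\dotsm\otimes b_1\in P_0(\Vh)$ with $b_j\in V_j$ for all
$j$. Let $\VP(B)$ be the set of virtual paths. Self-dual subsets of
this kind model crystals of twisted affine type \cite{NS06,OSS03},
but we use only the definition. For $N$ even put
\begin{equation} \label{eq:sgn}
 \sgn(b)=\prod_{j=1}^n(-1)^{\Hb(b_j)+s_j\min(r_j,N-r_j)}.
\end{equation}

\begin{theorem} \label{th:general} Let $B$ be any tensor product of
KR crystals of type $A_{N-1}^{(1)}$.
\begin{enumerate}
\item For $N$ odd, the map $\eta$ of \eqref{eq:eta} is a
level-preserving bijection $P(B)\rightarrow\VP(B)$.
\item For $N$ even there is a level-preserving involution $\iota$ on
$\VP(B)$, whose fixed points have sign $+1$ and which reverses the
sign of every other element. The map $\eta$ is a level-preserving
bijection from $P(B)$ onto the fixed points of $\iota$.
\end{enumerate}
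\end{theorem}

The proof occupies the rest of this section. The crystals $\Vh$ and
$B^\vee\otimes B$ have the same factors, so they have the same array
$L$, and $L^{(a)}=L^{(N-a)}$. Let $\RC^\sigma$ and
$\RC^{\sigma\theta}$ be the fixed points of $\sigma$ and
$\sigma\theta$ in $\RC(L)$. Let $R_0:\Vh\rightarrow\sigma(\Vh)$ be
the isomorphism that applies $R$ inside each $\Vh_j$.

The first lemma follows the description of virtual paths by
symmetric rigged configurations in \cite{OSS03}.

\begin{lemma} \label{lem:virtual} $\Phi$ restricts to a bijection
$\VP(B)\rightarrow\RC^\sigma$.
\end{lemma}
\begin{proof} An element $b\in P_0(\Vh)$ is virtual exactly when
$R_0(b)=\sigma(b)$. Both sides lie in $P_0(\sigma(\Vh))$, on which
$\Phi$ is injective. By Theorem \ref{th:Phi}(1),(3) their images are
$\Phi(b)$ and $\sigma\Phi(b)$.
\end{proof}

\subsection{Doubling}

\begin{lemma} \label{lem:double} The map
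$c\mapsto\Phi(c^\vee\otimes c)$ is a bijection
$P(B)\rightarrow\RC^{\sigma\theta}$, and $c^\vee\otimes c$ has the
same level as $c$.
\end{lemma}
\begin{proof} Duality acts on $B^\vee\otimes B$ by
$(d^\vee\otimes c)^\vee=c^\vee\otimes d$. Its fixed points are the
elements $c^\vee\otimes c$, and they have weight zero. If
$\wt(c)=\mu$, then \eqref{eq:eps} gives, for every $i\in\Z/N\Z$,
\begin{equation*}
 \ve_i(c^\vee\otimes c)
 =\max\bigl(\ve_i(c),\,\vp_i(c)-\mu_i+\mu_{i+1}\bigr)=\ve_i(c).
\end{equation*}
So $c\mapsto c^\vee\otimes c$ is a level-preserving bijection from
$P(B)$ onto the fixed points of $\vee$ in $P_0(B^\vee\otimes B)$. For
any $b\in P_0(B^\vee\otimes B)$ we have $b^\vee=\sigma(b^*)$, and
hence $\Phi(b^\vee)=\sigma\theta\Phi(b)$ by Theorem
\ref{th:Phi}(2),(3). The lemma follows.
\end{proof}

\subsection{Complementing half of the riggings} \label{ss:F}
An element of either $\RC^\sigma$ or $\RC^{\sigma\theta}$ has
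$\nu^{(a)}=\nu^{(N-a)}$, and therefore $p_i^{(a)}=p_i^{(N-a)}$. If
$N=2h$ then
\begin{equation} \label{eq:even}
 p_i^{(h)}\text{ is even for all $i$.}
\end{equation}
Indeed $\nu^{(h-1)}=\nu^{(h+1)}$ in \eqref{eq:p}, and $L_k^{(h)}$ is
even because each factor $B^{h,k}$ is accompanied by its dual, which
is again $B^{h,k}$.

Define $F$ on $\RC^{\sigma\theta}$ by keeping $\nu$ and changing the
rigging $\rho$ of a string of color $a$ and length $i$ to
\begin{equation} \label{eq:F}
 \begin{cases}
 \rho & \text{if $a<N/2$,}\\
 |2\rho-p_i^{(a)}| & \text{if $a=N/2$,}\\
 p_i^{(a)}-\rho & \text{if $a>N/2$.}
 \end{cases}
\end{equation}
For $N$ odd, call every element of $\RC^\sigma$ \textbf{reduced}. For
$N=2h$, call it reduced if, among the strings of color $h$ and any
given length, all riggings are even and each positive rigging occurs
an even number of times.

\begin{lemma} \label{lem:F} $F$ is a bijection from
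$\RC^{\sigma\theta}$ onto the reduced elements of $\RC^\sigma$.
\end{lemma}
\begin{proof} Fix a symmetric configuration $\nu$ and a length $i$.
For $a<N/2$, being fixed by $\sigma\theta$ means that the riggings of
color $N-a$ are the complements of those of color $a$. Being fixed by
$\sigma$ means that they are equal. The last case of \eqref{eq:F}
converts one condition into the other.

There remains the color $h$ when $N=2h$. Put $p=p_i^{(h)}$ and
$m=m_i^{(h)}$. Being fixed by $\sigma\theta$ means that the riggings
$p/2+k$ and $p/2-k$ have a common multiplicity $u_k$, for
$1\le k\le p/2$. The $u_k$ are arbitrary subject to $2\sum u_k\le m$,
and the remaining riggings equal $p/2$. After applying $F$, the
rigging $2k$ occurs $2u_k$ times and the remaining riggings are $0$.
Every reduced multiset of riggings arises once in this way.
\end{proof}

The \textbf{folding map} is
\begin{equation} \label{eq:eta}
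 \eta(c)=\Phi^{-1}\bigl(F(\Phi(c^\vee\otimes c))\bigr)\in P_0(\Vh).
\end{equation}
By Lemmas \ref{lem:virtual}, \ref{lem:double} and \ref{lem:F}, it is
a bijection from $P(B)$ onto the virtual paths whose rigged
configurations are reduced. Since $F$ keeps $\nu$, Lemmas
\ref{lem:level} and \ref{lem:double} show that $\eta$ preserves the
level. This proves Theorem \ref{th:general}(1).

\begin{remark} Without $F$, formula \eqref{eq:eta} would be just the
isomorphism $R:B^\vee\otimes B\rightarrow\Vh$, applied to
$c^\vee\otimes c$. Theorem \ref{th:Phi}(1) also shows that $\eta$
commutes with reordering the factors $B_j$, and correspondingly the
$\Vh_j$, by $R$-matrices.
\end{remark}

\begin{example} \label{ex:fold} In Example \ref{ex:run}, $F$ gives
$(3_0,1_2\mid3_0,1_2)$, and so
\begin{equation*}
 \eta(c)=(1^\vee\otimes1)\otimes(1^\vee\otimes3)\otimes
 (1^\vee\otimes1)\otimes(3^\vee\otimes1).
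\end{equation*}
\end{example}

\subsection{Signs}
Let $N=2h$ for the rest of this section. For $(\nu,J)\in\RC^\sigma$,
let $|J^{(h)}|$ be the sum of the riggings of color $h$.

\begin{prop} \label{pp:sign} If $b\in\VP(B)$ and $\Phi(b)=(\nu,J)$,
then $\sgn(b)=(-1)^{|J^{(h)}|}$.
\end{prop}
\begin{proof} We compute $\Db(b)$ modulo $2$ in two ways. The first
is the argument used for the grading in \cite[\S4]{Sh05}. Let
$B_\vee=B_n^\vee\otimes\dotsm\otimes B_1^\vee=\sigma(B)$, and
consider the isomorphisms
\begin{equation*}
 R_+:\Vh\rightarrow B_\vee\otimes B,\qquad
 R_-=\sigma R_+\sigma:\sigma(\Vh)\rightarrow B\otimes B_\vee.
\end{equation*}
Write $R_+(b)=d\otimes c$. The isomorphism
$B_\vee\otimes B\rightarrow B\otimes B_\vee$ is $R_-R_0R_+^{-1}$.
Since $R_0(b)=\sigma(b)$, it sends $d\otimes c$ to
$\sigma(d)\otimes\sigma(c)$. By \eqref{eq:D} and Proposition
\ref{pp:energy}(1),
\begin{equation*}
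 \Db(b)=\Hb(d\otimes c)+\Db(c)+\Db(\sigma c)
 =\Hb(d\otimes c)+2\Db(c).
\end{equation*}
In $R_-R_0R_+^{-1}$ the factor $B_i^\vee$ passes $B_j$ exactly once:
during $R_+^{-1}$ if $j>i$, during $R_0$ if $j=i$, and during $R_-$
if $j<i$. The exchanges in the computation of $R_-(\sigma b)$ are the
images under $\sigma$ of those in the computation of $R_+(b)$. The
latter are inverse to the exchanges in the computation of
$R_+^{-1}(d\otimes c)$. So the first and third stages contribute
equally to the sum in Proposition \ref{pp:energy}(2), while the
second contributes $\sum_j\Hb(b_j)$. Therefore
\begin{equation} \label{eq:par1}
 \Db(b)\equiv\sum_j\Hb(b_j)\pmod 2.
\end{equation}

Now use Theorem \ref{th:Phi}(4). The coriggings of colors $a$ and
$N-a$ have equal sums. By \eqref{eq:even} each corigging of color $h$
has the parity of its rigging. In \eqref{eq:cc} the terms
$c_k^{(a)}c_k^{(a+1)}$ cancel modulo $2$ in pairs under
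$a\mapsto N-1-a$, which has no fixed point. The squares cancel under
$a\mapsto N-a$, except for $a=h$. Hence
$\cc(\nu)\equiv\sum_k(c_k^{(h)})^2\equiv|\nu^{(h)}|$, and
\begin{equation} \label{eq:par2}
 \Db(b)\equiv|\nu^{(h)}|+|J^{(h)}|\pmod 2.
\end{equation}
Finally, in terms of simple roots and fundamental weights, the weight
zero condition reads
$\sum_a|\nu^{(a)}|\alpha_a=\sum_js_j(\omega_{r_j}+\omega_{N-r_j})$.
The coefficient of $\alpha_h$ in $\omega_r+\omega_{N-r}$ is
$\min(r,N-r)$, so $|\nu^{(h)}|=\sum_js_j\min(r_j,N-r_j)$. Comparing
\eqref{eq:par1} and \eqref{eq:par2} with \eqref{eq:sgn} completes the
proof.
\end{proof}

\subsection{The involution}
What remains is a familiar cancellation: a Gaussian binomial
coefficient at $q=-1$ counts self-complementary partitions in a box
(compare \cite{St94}). Let $(\nu,J)\in\RC^\sigma$. Call a pair
$(i,k)$ with $1\le k\le p_i^{(h)}/2$ \textbf{active} if, among the
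strings of color $h$ and length $i$, the rigging $2k-1$ occurs or the
rigging $2k$ occurs an odd number of times. By \eqref{eq:even},
$(\nu,J)$ is reduced exactly when it has no active pair. Let $\iota$
fix these elements; they have $|J^{(h)}|$ even.

Otherwise take the lexicographically first active pair $(i,k)$. If
$2k$ occurs an odd number of times, lower one rigging $2k$ to $2k-1$.
If not, raise one rigging $2k-1$ to $2k$. The pair $(i,k)$ is still
active and the other pairs are unaffected, so a second application
undoes the first. This defines an involution on $\RC^\sigma$ that
keeps $\nu$ and changes $|J^{(h)}|$ by one on non-reduced elements.

Transport $\iota$ to $\VP(B)$ by Lemma \ref{lem:virtual}. It
preserves the level by Lemma \ref{lem:level}, and it has the stated
effect on signs by Proposition \ref{pp:sign}. By section \ref{ss:F}
its fixed points form the image of $\eta$. This proves Theorem
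\ref{th:general}.

\section{The bijection for tableaux} \label{sec:rows}

Let $B=B^{s_n}\otimes\dotsm\otimes B^{s_1}$. An index with $s_j=0$
forces a trivial step, both in a tableau and in a marked up-down
tableau, and does not affect the level. So we may assume that all
$s_j$ are positive.

\subsection{Paths and sequences of partitions}
For $c=x^n\otimes\dotsm\otimes x^1\in B$ put
$\la^j=x^1+\dotsm+x^j$. By \eqref{eq:eps},
\begin{equation*}
 \ve_i(c)=\max_j\,(\la^j_{i+1}-\la^{j-1}_i).
\end{equation*}
Thus $c$ is a path exactly when $(\la^j)$ is a semistandard tableau,
and $\ve_0(c)$ is the level \eqref{eq:level}. We identify $P(B)$ with
$\Tab_N(s)$. Theorem \ref{th:main} now follows from Theorem
\ref{th:general} and the next proposition.

\begin{prop} \label{pp:UD} There is a bijection
$\VP(B)\rightarrow\UD_N(s)$ that preserves the level and, for $N$
even, the sign.
\end{prop}
\begin{proof} If $y^\vee\otimes x$ has coordinates $(v,z)$, then
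$\sigma(y^\vee\otimes x)=y^\rev\otimes(x^\rev)^\vee$ has coordinates
$(-v^\rev,z^\rev)$. By Proposition \ref{pp:rows}, the element is
fixed in the sense that $R$ and $\sigma$ agree on it exactly when
\begin{equation} \label{eq:selfdual}
 v_i=-v_{N+1-i}\qquad\text{and}\qquad z_i=z_{N+2-i}
 \qquad\text{for all $i$.}
\end{equation}
So an element of $V_j$ is a choice of $v_1,\dotsc,v_h\in\Z$ and
$z_1,\dotsc,z_{h+1}\in\Z_{\ge0}$ subject to
\begin{equation} \label{eq:size}
 s_j=\sum_{i=1}^h|v_i|+z_1+2(z_2+\dotsm+z_h)+
 \begin{cases}2z_{h+1}&\text{if $N$ is odd,}\\
 z_{h+1}&\text{if $N$ is even.}\end{cases}
\end{equation}

Let $b=b_n\otimes\dotsm\otimes b_1$, where $b_j\in V_j$ has
coordinates $(v^j,z^j)$. Put $\mu^j=v^1+\dotsm+v^j$, and let
$\beta^j$ consist of the first $h$ entries of $\mu^j$. These entries
determine $\mu^j$, and $b$ has weight zero exactly when $\beta^n=0$.
By \eqref{eq:eps} and \eqref{eq:epsrow},
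\begin{equation} \label{eq:epsb}
 \ve_i(b)=\max_j\Bigl(z^j_{i+1}+\max(\mu^{j-1}_{i+1},\mu^j_{i+1})
 -\min(\mu^{j-1}_i,\mu^j_i)\Bigr).
\end{equation}
By \eqref{eq:selfdual} this is the same for $i$ and $N-i$.

Fix $j$ and write $z=z^j$. Let $M_i$ and $m_i$ be the larger and the
smaller of $\beta^{j-1}_i$ and $\beta^j_i$. By \eqref{eq:epsb}, $b$
is a path exactly when, for every $j$,
\begin{equation} \label{eq:ineq}
 M_{i+1}+z_{i+1}\le m_i\quad(1\le i<h),\qquad
 z_{h+1}\le\begin{cases}m_h&\text{if $N$ is odd,}\\
 2m_h&\text{if $N$ is even.}\end{cases}
\end{equation}
The level of $b$ is the maximum over $j$ of $z_1+2M_1$.

Define $\kappa=\kappa^j$ and the marks $\xi_j,\zeta_j\in\{0,1\}$ by
\begin{equation*}
\begin{aligned}
 2\kappa_1+\xi_j&=2M_1+z_1,\\
 \kappa_i&=M_i+z_i &&\text{for $2\le i\le h$,}\\
 \kappa_{h+1}&=z_{h+1},\quad\zeta_j=0 &&\text{if $N$ is odd,}\\
 2\kappa_{h+1}+\zeta_j&=z_{h+1} &&\text{if $N$ is even.}
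\end{aligned}
\end{equation*}
This change of variables is invertible. The conditions $z_i\ge0$
become $\kappa_i\ge M_i$ for $i\le h$ and $\kappa_{h+1}\ge0$. The
inequalities \eqref{eq:ineq} become $\kappa_{i+1}\le m_i$ for $i<h$
and $\kappa_{h+1}+\zeta_j\le m_h$. Taken together these are (U1) and
(U2). Equation \eqref{eq:size} becomes (U3), and the level becomes
$\max_j(2\kappa^j_1+\xi_j)$.

Let $N$ be even. By Proposition \ref{pp:rows},
$\Hb(b_j)=z_1\equiv\xi_j$ modulo $2$. By (U3),
$s_j\equiv|\beta^j|-|\beta^{j-1}|+\xi_j+\zeta_j$. Summing over $j$
shows that \eqref{eq:sgn} equals $(-1)^{\zeta_1+\dotsm+\zeta_n}$.
\end{proof}

\subsection{Standard tableaux and matchings}

\begin{proof}[Proof of Corollary \ref{cor:standard}]
Take $s=(1,\dotsc,1)$. By (U3), each step from $\beta^{j-1}$ to
$\beta^j$ adds a cell, removes a cell, or is a pause with exactly one
mark equal to $1$. The level is at most $\ell$ exactly when
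$2\beta^j_1\le\ell$ for all $j$ and $2\beta^j_1<\ell$ at every pause
with $\xi_j=1$.

For $N=2h+1$ every pause has $\xi_j=1$. Theorem \ref{th:main}(1)
therefore gives the bijection to $\Mot_n(h,w)$ in (1), and the
bijection in (2).

Chen, Deng, Du, Stanley and Yan \cite{CDDSY} show that the usual
bijection between perfect matchings and sequences of partitions from
$\nn$ to $\nn$, with one cell added or removed at each step, has the
following property. The size of a largest crossing is the largest
number of rows that occurs, and the size of a largest nesting is the
largest number of columns. Treating pauses as unmatched points gives
a bijection $\Mot_n(h,w)\rightarrow\NCNN_n(h+1,w+1)$. This completes
(1).

For (3), extend each shape of an $(N,\ell)$-cylindric standard
tableau by $\la_{i+N}=\la_i-\ell$ and transpose the diagram
$\{(i,k)\in\Z^2\mid k\le\la_i\}$. This is the standard bijection
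$\CSYT_n(N,\ell)\rightarrow\CSYT_n(\ell,N)$ \cite{HKKO}. Apply it,
use (2) with $h$ and $w$ exchanged, and transpose the resulting
Motzkin tableau. Wide pauses become tall ones.

For $N=2h$ and $\ell=2w$, a pause may have $\xi_j=1$ if it is not
wide, and it may have $\zeta_j=1$ if it is tall. So the right side of
\eqref{eq:signed} is the signed count of the elements of $\UD_N(s)$
of level at most $\ell$. Now apply Theorem \ref{th:main}(2).
\end{proof}

\begin{example} The path $c$ of Example \ref{ex:run} is the standard
tableau with rows $123$ and $4$. Reading Example \ref{ex:fold} from
the right gives the Motzkin tableau $(\nn,(1),(1),\nn,\nn)$, whose
matching has the single pair $\{1,3\}$.

The whole bijection for $N=3$ and $n=4$ is shown below. A tableau is
recorded by the rows containing $1,2,3,4$. The letters $U,D,P$ stand
for adding a cell, removing a cell, and pausing.
\begin{equation*}
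\begin{array}{|c|c|l|c|}\hline
\text{level}&\text{tableau}&\text{color $1$}&\text{Motzkin tableau}\\
\hline\hline
1&1231&1_0,1_0,1_0,1_0&PPPP\\ \hline
2&1212&2_0,1_0,1_0&PPUD\\
 &1213&2_0,1_1,1_0&PUDP\\
 &1123&2_0,1_1,1_1&UDPP\\
 &1122&2_0,2_0&UDUD\\ \hline
3&1211&3_0,1_0&PUPD\\
 &1121&3_0,1_1&UPPD\\
 &1112&3_0,1_2&UPDP\\ \hline
4&1111&4_0&UUDD\\ \hline
\end{array}
\end{equation*}
\end{example}

\subsection{A count without signs}
The middle of the bijection can be counted directly, for either
parity of $N$.

\begin{cor} \label{cor:count} Let $\ell\ge\max_js_j$. The number of
$(N,\ell)$-cylindric tableaux of weight $s$ is
\begin{equation*}
 \sum_{\nu}\ \prod_{1\le a<N/2}\ \prod_{i\ge1}
 \binom{p_i^{(a)}+m_i^{(a)}}{m_i^{(a)}}\cdot
 \prod_{i\ge1}\binom{p_i^{(h)}/2+\lfloor m_i^{(h)}/2\rfloor}
 {\lfloor m_i^{(h)}/2\rfloor},
\end{equation*}
where the last product is omitted for $N$ odd. The sum runs over the
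sequences $\nu^{(1)},\dotsc,\nu^{(N-1)}$ of partitions of
$s_1+\dotsm+s_n$, with parts at most $\ell$ and
$\nu^{(a)}=\nu^{(N-a)}$, for which all the vacancy numbers
\eqref{eq:p} of $B^\vee\otimes B$ are nonnegative.
\end{cor}
\begin{proof} By Lemma \ref{lem:double} and Theorem \ref{th:Phi}(5)
we must count the elements of $\RC^{\sigma\theta}$ with no string
longer than $\ell$. Weight zero means that $|\nu^{(a)}|=\sum_js_j$
for all $a$. The riggings of the colors $a<N/2$ are free, and they
determine those of the colors $a>N/2$. In the color $N/2$ we count
the numbers $u_k$ from the proof of Lemma \ref{lem:F}.
\end{proof}

\section{The missing cases} \label{sec:end}

For $N$ even, the fixed points of $\iota$ are described only through
$\Phi$. If $\ell\ge3$ is odd the signs can be avoided for every
weight: transposition turns the rows into columns of type
$A_{\ell-1}^{(1)}$, and Theorem \ref{th:general}(1) applies. When $N$
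and $\ell$ are both even we prove the signed identity
\eqref{eq:signed} and the positive formula of Corollary
\ref{cor:count}, but we do not obtain a bijection with an unsigned
family of walks. For $N=4$ such a bijection is given in \cite{CEM21}.

We have also treated only virtual paths of weight zero. For other
weights, level restriction involves the riggings \cite{SS01}, so the
proof that $F$ preserves the level breaks down. An extension to all
weights would be a cylindric counterpart of the full bijection of
\cite{Sh05}, including its Littlewood-Richardson data. Finally, that
bijection can be computed by the local rules of a growth diagram. We
do not know whether the same is true of $\eta$.

\end{document}
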